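\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{wide,labelindent=0pt,label=\textbf{(\roman*)},itemsep=.05in}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hW}{\hat{\mathcal{W}}}
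\newcommand{\bS}{\mathbf{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\boo}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{id}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On images with the same signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signature of a path determines the path up to tree-like equivalence. For the 2D signature of an image, Diehl, Ebrahimi-Fard, Harang and Tindel proved uniqueness for $\cC^2$ fields to which two polynomial channels have been appended. We determine exactly when two continuous fields of bounded variation have the same 2D signature, without appending any channel. This happens if and only if they can be brought to the same field, up to stretching, by continuously removing horizontal and vertical strips without ever creating a seam. The two directions cannot be treated one at a time: there is a smooth field with trivial signature whose rows are all distinct and whose columns are all distinct. Among the fields with a given signature, one has minimal variation, and it is unique up to stretching. We reconstruct it from the signature, and show that its variation is the growth rate of the normalized signature levels.
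\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Before a family of features is used to describe data, one would like to know what it forgets. For the signature $S(\gamma)$ of a continuous path $\gamma$ of bounded variation, this question has a complete answer:
\begin{enumerate}
\item Regular paths are determined by their signature, up to translation and reparametrization (Chen \cite{Ch}).
\item Two paths have the same signature exactly when they are tree-like equivalent. Each class contains a shortest path, the reduced one, which is unique up to translation and reparametrization (Hambly and Lyons \cite{HL}; see \cite{BGLY} for rough paths and \cite{STT} for an elementary proof).
\item The length of the reduced path equals $\lim_n (n!\,\|S_n(\gamma)\|)^{1/n}$, where $S_n$ is the $n$th level of the signature. This was conjectured in \cite{CLN} and recently proved by Medwed \cite{Me}.
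\end{enumerate}
The aim of this article is to establish all three statements for images, seen as fields $X:[0,1]^2\to\RR^d$.

We work with the full 2D signature of Diehl, Ebrahimi-Fard, Harang and Tindel \cite{DEHT}. Its coefficients are indexed by a word $w$ of length $n$ and a permutation $\nu$ of $\{1,\ldots,n\}$. For $X$ of class $\cC^2$ they read
\begin{equation}\label{eq:smooth-sig}
\la \bS(X),(w,\nu)\ra
=\int_{\substack{0<r_1^1<\cdots<r_1^n<1\\ 0<r_2^1<\cdots<r_2^n<1}}\
\prod_{j=1}^n \partial_{12}X^{w_j}_{r_1^j,\,r_2^{\nu(j)}}\ \dd r_1^1\dd r_2^1\cdots\dd r_1^n\dd r_2^n .
\end{equation}
The main theorem of \cite[Section 6]{DEHT} states that two $\cC^2$ fields satisfy $\partial_{12}X=\partial_{12}Y$ if and only if their lifts $(t_1^2t_2,t_1t_2^2,X)$ and $(t_1^2t_2,t_1t_2^2,Y)$ have the same signature. The added channels reveal the position of each point of the square. They therefore destroy the invariance to stretching, and the theorem leaves open what $\bS(X)$ itself retains of $X$.

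Let us review related work. Diehl and Schmitz \cite{DS} showed that the two-parameter \emph{sums} signature characterizes a discrete image up to warping. That object contains powers of individual pixels, which have no counterpart in \eqref{eq:smooth-sig}. The algebraic geometry of \eqref{eq:smooth-sig} at a fixed level is studied in \cite{ARS,LS}. The signatures in \cite{GLNO,BL} are built from Jacobian minors and have other invariances; for instance, Bischoff and Lee \cite{BL} characterize piecewise linear surfaces up to thin homotopy. When $d=1$ and $\partial_{12}X$ is a probability measure, the numbers \eqref{eq:smooth-sig} are normalized densities of permutation patterns. These are known to determine a measure with uniform marginals \cite{HKMRS}, by a sampling argument which relies on positivity. To our knowledge, the fibres of $\bS$ have not been described when cancellations can occur.

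Our description uses one geometric operation. Cut some horizontal and vertical strips out of an image and push the remaining pieces together. We call the cut \emph{seamless} if the values of the field agree wherever two pieces meet. A \emph{collapse} is a family of seamless cuts which grows continuously from the empty cut (Definition \ref{def:collapse}). For continuous fields of bounded Vitali variation, normalized to vanish on the left and bottom edges, we prove the following.
\begin{enumerate}
\item We have $\bS(X)=\bS(Y)$ if and only if $X$ and $Y$ collapse to the same field, up to stretching. Among the fields with signature $\bS(X)$ there is one of minimal variation, the reduced field $X^\flat$, and it is unique up to stretching (Theorem \ref{thm:main}).
\item It is not enough to erase tree-like pieces from the path of rows and from the path of columns. Both paths can be injective for a smooth field with trivial signature (Example \ref{ex:cross}).
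\item On an explicit open and dense set of $\cC^2$ fields, the signature determines the field up to stretching. A single added channel such as $t_1t_2$ makes it injective on all fields, which contains the theorem of \cite{DEHT}. For digital images, equality of signatures is decided by a finite algorithm (Section \ref{ssec:consequences}).
\item The variation of the reduced field is
\[
\|X^\flat\|=\lim_{n\to\infty}\Big(n!\sum_{|w|=n}\sum_{\nu}|\la\bS(X),(w,\nu)\ra|\Big)^{1/n},
\]
and its values are given by an inversion formula (Theorems \ref{thm:variation} and \ref{thm:inversion}).
\end{enumerate}

For paths, Chen's relation reduces uniqueness to the study of trivial signatures, and shows that the signature curve of a reduced path is simple. No such relation is available for horizontal or vertical concatenation of images. We replace it by a maximality argument for partial correspondences between two fields, in the spirit of partial elementary maps in model theory. This argument does not use the uniqueness theorem for paths.

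The remaining sections have the following content:
\begin{itemize}
\item[\ref{sec:fields}] We define the signature for fields of bounded variation.
\item[\ref{sec:collapse}] We introduce collapses and give examples.
\item[\ref{sec:pinned}] We pin the signature at finitely many points, and prove its invariance under collapses.
\item[\ref{sec:unique}] We prove the uniqueness theorem and its corollaries.
\item[\ref{sec:recover}] We recover the variation and the values of the reduced field.
\item[\ref{sec:conclusion}] We mention some questions which remain open.
\end{itemize}

\section{Fields of bounded variation and the 2D signature}\label{sec:fields}

In this section we extend \eqref{eq:smooth-sig} to fields whose mixed derivative is a measure, and we fix a canonical parametrization.

\subsection{Fields and measures}

\begin{nota}
We set $Q=[0,1]^2$. Its points are written $\bt=(t_1,t_2)$, with $\boo=(0,0)$ and $\bone=(1,1)$, and the index $a\in\{1,2\}$ always refers to an axis. The increment of $X$ over the rectangle $[\bs,\bt]=[s_1,t_1]\times[s_2,t_2]$ is $\square_{\bs\bt}X=X_{\bt}-X_{s_1,t_2}-X_{t_1,s_2}+X_{\bs}$. A set $I\times[0,1]$ or $[0,1]\times I$ is a \emph{line} if $I$ is a point, and a \emph{strip} if $I$ is an interval of positive length. We write $\cA=\{1,\ldots,d\}$, and $\hW_n$ for the set of pairs $(w,\nu)$ with $w\in\cA^n$ and $\nu$ a permutation of $\{1,\ldots,n\}$. The image of a measure $\alpha$ under a map $T$ is $T_*\alpha$.
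\end{nota}

\begin{defn}
Let $\cV$ be the space of fields $X:Q\to\RR^d$ of the form $X_\bt=\mu_X([\boo,\bt])$, where $\mu_X=(\mu_X^i)_{i\in\cA}$ is a family of finite signed Borel measures such that $|\mu_X|:=\sum_i|\mu_X^i|$ vanishes on every line. The \emph{variation} of $X$ is $\|X\|=|\mu_X|(Q)$.
\end{defn}

Equivalently, $\cV$ consists of the continuous fields of bounded Vitali variation which vanish on the left and bottom edges. We have
\begin{equation}\label{eq:vitali}
\|X\|=\sup\sum_{[\bs,\bt]}\sum_{i\in\cA}|\square_{\bs\bt}X^i|,
\end{equation}
where the supremum is over products of two finite partitions of $[0,1]$, and $[\bs,\bt]$ runs over their cells. A field of class $\cC^2$ is identified with the element $\bt\mapsto\square_{\boo\bt}X$ of $\cV$, whose measure has density $\partial_{12}X$.

\begin{defn}
For $(w,\nu)\in\hW_n$ set $\mu_X^w=\mu_X^{w_1}\otimes\cdots\otimes\mu_X^{w_n}$ and
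\[
\Delta_\nu=\big\{(\br^1,\ldots,\br^n)\in Q^n \mid r_1^1<\cdots<r_1^n,\ \ r_2^{\nu^{-1}(1)}<\cdots<r_2^{\nu^{-1}(n)}\big\}.
\]
The \emph{2D signature} of $X\in\cV$ is given by $\la\bS(X),(w,\nu)\ra=\mu_X^w(\Delta_\nu)$. It is \emph{trivial} if all coefficients with $n\ge1$ vanish. We also set
\[
\Lambda_n(X)=n!\sum_{(w,\nu)\in\hW_n}|\la\bS(X),(w,\nu)\ra|.
\]
\end{defn}

For $\cC^2$ fields this agrees with \eqref{eq:smooth-sig}.

\subsection{Stretching and normal forms}

A \emph{stretching} is a map $\phi(\bt)=(\phi_1(t_1),\phi_2(t_2))$, where $\phi_1,\phi_2$ are continuous nondecreasing maps of $[0,1]$ onto itself. Each $X\in\cV\setminus\{0\}$ defines a stretching $F^X$ by
\[
F^X_1(t)=\frac{|\mu_X|([0,t]\times[0,1])}{\|X\|},\qquad
F^X_2(t)=\frac{|\mu_X|([0,1]\times[0,t])}{\|X\|}.
\]

\begin{lem}\label{lem:stretch}
Let $X\in\cV\setminus\{0\}$ and let $\phi$ be a stretching.
\begin{enumerate}
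\item The field $X\circ\phi$ belongs to $\cV$ and has the same signature and variation as $X$. Moreover $F^{X\circ\phi}=F^X\circ\phi$.
\item There is a unique $\bar X\in\cV$ with $X=\bar X\circ F^X$. It satisfies $F^{\bar X}=\id$ and $\overline{X\circ\phi}=\bar X$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\chi_a(u)=\min\phi_a^{-1}(u)$ and $\chi=\chi_1\times\chi_2$. Since $\chi_a(u)\le t$ is equivalent to $u\le\phi_a(t)$, the measure of $X\circ\phi$ is $\chi_*\mu_X$. As $\phi\circ\chi=\id$, its total variation measure is $\chi_*|\mu_X|$. The maps $\chi_a$ are strictly increasing, so lines remain null and the measure of each $\Delta_\nu$ is unchanged. This proves (i).

The marginals of $F^X_*|\mu_X|$ are multiples of Lebesgue measure, so $F^X_*\mu_X$ defines a field $\bar X\in\cV$. The preimage of $[\boo,F^X(\bt)]$ under $F^X$ differs from $[\boo,\bt]$ by a null set, whence $X=\bar X\circ F^X$. The other claims follow from (i), because stretchings are surjective.
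\end{proof}

We call $\bar X$ the \emph{normal form} of $X$, with $\bar 0=0$, and we write $X\approx Y$ if $\bar X=\bar Y$. Thus $X\approx Y$ means that $X$ and $Y$ are stretchings of one and the same field. It holds in particular if $X\circ\phi=Y\circ\psi$ for two stretchings $\phi,\psi$.

\section{Seamless grids and collapses}\label{sec:collapse}

We now define the operation which takes the place of tree reduction. No iterated integral enters its definition.

\subsection{Seamless grids}

\begin{defn}
A \emph{grid} is a product $G=G_1\times G_2$ of two closed subsets of $[0,1]$, each containing $0$ and $1$. The components of $[0,1]\setminus G_a$ are the \emph{gaps} of $G_a$. The grid is \emph{seamless} for $X\in\cV$ if
\begin{align*}
X_{u,t}&=X_{v,t}\quad\text{for every gap $(u,v)$ of $G_1$ and every $t\in G_2$},\\
X_{t,u}&=X_{t,v}\quad\text{for every gap $(u,v)$ of $G_2$ and every $t\in G_1$}.
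\end{align*}
\end{defn}

\begin{nota}
For a Borel set $D\subset Q$, let $X^D\in\cV$ be the field with measure $1_D\,\mu_X$, so that $\|X^D\|=|\mu_X|(D)$. For a grid $G$, the rounding map $\pi^G:Q\to G$ has components $\pi^G_a(r)=\min(G_a\cap[r,1])$.
\end{nota}

Observe that a measure carried by a grid $G$ is determined by its values on the rectangles $[\boo,\bt]$ with $\bt\in G$.

\begin{lem}\label{lem:seam}
The following are equivalent: \textup{(a)} $G$ is seamless for $X$; \textup{(b)} $\pi^G_*\mu_X=1_G\,\mu_X$; \textup{(c)} $X^G=X$ on $G$.
\end{lem}

\begin{proof}
Assume (a) and let $(u,v)$ be a gap of $G_1$. For $t\in G_2$ we have
\[
\pi^G_*\mu_X(\{v\}\times[0,t])=X_{v,t}-X_{u,t}=0 .
\]
Hence the restriction of $\pi^G_*\mu_X$ to the line $\{v\}\times[0,1]$ is zero. The same holds for the horizontal lines through the upper ends of the gaps of $G_2$. Let $N$ be the union of these countably many lines. The preimage of $G\setminus N$ under $\pi^G$ is $G\setminus N$, on which $\pi^G$ is the identity. Therefore $\pi^G_*\mu_X=1_{G\setminus N}\,\mu_X=1_G\,\mu_X$, which is (b).

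Next, (b) implies (c), since $[\boo,\bt]$ is its own preimage under $\pi^G$ when $\bt\in G$. Finally (c) implies (a), since $X^G$ does not vary across a gap.
\end{proof}

So for a seamless grid, $X^G$ is the image obtained by keeping $X$ on $G$ and filling each removed strip with the values found on its border.

\subsection{Collapses}

\begin{defn}\label{def:collapse}
A field $X\in\cV$ \emph{collapses onto} the grid $G$ if there is a decreasing family $(G^\lambda)_{\lambda\in[0,1]}$ of grids, all seamless for $X$, such that $G^0=Q$, $G^1=G$, and $\lambda\mapsto|\mu_X|(G^\lambda)$ is continuous. The field is \emph{reduced} if $X^G=X$ whenever it collapses onto $G$.
\end{defn}

\begin{example}\label{ex:path}
Let $\gamma$ be a continuous path of bounded variation with $\gamma_0=0$, and put $X_\bt=\gamma_{\min(t_1,t_2)}$. Then $\mu_X$ lives on the diagonal. The coefficients of $\bS(X)$ with $\nu=\id$ are those of $S(\gamma)$, and the others vanish. A grid $A\times A$ is seamless exactly when $\gamma$ makes a loop over each gap of $A$. A collapse through such grids is thus a continuous erasure of loops, such as the retraction of a segment which is run forth and back.
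\end{example}

A field can also be read as a path of columns $t\mapsto X_{t,\cdot}$ or as a path of rows $t\mapsto X_{\cdot,t}$. One might guess that it suffices to erase tree-like pieces from these two paths in turn. The next example disproves this.

\begin{example}\label{ex:cross}
Let $\eta(u)=e^{-1/u}$ for $u>0$ and $\eta(u)=0$ for $u\le0$. In the coordinates $x=2t_1-1$ and $y=2t_2-1$, consider
\[
X=\eta(x+y)\,\eta(|x-y|).
\]
This field is smooth, symmetric in $x$ and $y$, and belongs to $\cV$. Its column at $x=-1$ is zero, and its column at $x>-1$ has support $[-x,1]$. Hence the path of columns is injective, and so is the path of rows.

On the region $|x|\le|y|$, the field equals $0$ if $y\le0$ and $\eta(y+x)\eta(y-x)$ if $y\ge0$. It is therefore even in $x$ there, and likewise even in $y$ where $|y|\le|x|$. It follows that the grids
\[
G^\lambda=\{|x|\ge\lambda\}\cap\{|y|\ge\lambda\},\qquad 0\le\lambda\le1,
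\]
are seamless. So $X$ collapses onto the four corners of $Q$, and its signature is trivial by Proposition \ref{prop:collapse-neutral} below.

This can also be checked by hand. Among the $2n$ coordinates $x^j,y^j$ of a point of $\Delta_\nu$, change the sign of the one closest to $0$. This involution preserves $\Delta_\nu$ and Lebesgue measure, and it changes the sign of exactly one factor $\partial_{12}X$.
\end{example}

\section{The pinned signature}\label{sec:pinned}

In order to compare points of two fields, we need integrals which also record positions relative to some marked points. They generalize the signature curve $t\mapsto S_{0t}(\gamma)$, and resemble the labelled homomorphism numbers of graph theory \cite{FLS,CG}.

\subsection{Pattern functions}

Let $E=Q\times\cA$, and let $m_X$ be the signed measure on $E$ given by $m_X(B\times\{i\})=\mu_X^i(B)$. The entries of $z\in E^n$ are written $z^j=(\br^j,i_j)$.

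\begin{defn}
Let $k,n\ge0$. A \emph{pattern function} of degree $n$ with $k$ pins is a real function $h(p;z)$ of $p=(\bp^1,\ldots,\bp^k)\in Q^k$ and $z\in E^n$ which depends only on the letters $i_1,\ldots,i_n$ and on which of the inequalities
\[
r_a^j\le r_a^{j'},\qquad r_a^j\le p_a^l\qquad(a\in\{1,2\},\ j,j'\le n,\ l\le k)
\]
hold. The associated \emph{pinned coefficient} of $X\in\cV$ is
\[
\bS_h(X;p)=\int_{E^n}h(p;z)\,m_X^{\otimes n}(\dd z).
\]
\end{defn}

Pins are never compared with each other. Permuting pins, identifying two of them, or adding an unused one produces another pattern function. The constants and the values $X^i_\bp$ are pinned coefficients, of degree $0$ and $1$ respectively.

\begin{lem}\label{lem:pinned}
Let $X\in\cV$ and let $g,h$ be pattern functions of degrees $n,n'$.
\begin{enumerate}
\item The map $p\mapsto\bS_g(X;p)$ is continuous.
\item If $g$ and $h$ have $k$ pins, then $\bS_g(X;p)\,\bS_h(X;p)=\bS_f(X;p)$ for the pattern function $f(p;z,z')=g(p;z)\,h(p;z')$ of degree $n+n'$.
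\item If $g$ has $k$ pins and $h$ has $k+n$ pins, then
\[
\int_{E^n}g(p;z)\,\bS_h(X;p,\br^1,\ldots,\br^n)\,m_X^{\otimes n}(\dd z)=\bS_f(X;p)
\]
for the pattern function $f(p;z,z')=g(p;z)\,h(p,\br^1,\ldots,\br^n;z')$ of degree $n+n'$.
\item The functionals $X\mapsto\bS_g(X)$ of degree $n$ without pins are exactly the linear combinations of signature coefficients of level $n$. Over such $g$ we have
\[
\Lambda_n(X)=\max_{\|g\|_\infty\le1}|\bS_g(X)|\le\|X\|^n.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) follows from dominated convergence, since lines are null. Items (ii) and (iii) are Fubini's theorem. For (iv), split $E^n$, up to a null set, according to the letters and to the strict order of the $n$ points on each axis. A pattern function without pins takes an arbitrary constant value on each piece. Sorting the points by their first coordinate shows that each $(w,\nu)\in\hW_n$ accounts for $n!$ pieces, all of measure $\la\bS(X),(w,\nu)\ra$.
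\end{proof}

\subsection{Invariance under collapses}

\begin{defn}
A grid $G$ is \emph{neutral} for $X$ if $\bS_h(X;p)=\bS_h(X^G;p)$ for all $k\ge0$, all pattern functions $h$ with $k$ pins and all $p\in G^k$.
\end{defn}

A neutral grid satisfies $\bS(X^G)=\bS(X)$, and it is seamless by Lemma \ref{lem:seam}.

\begin{prop}\label{prop:collapse-neutral}
If $X$ collapses onto $G$, then $G$ is neutral for $X$.
\end{prop}

\begin{proof}
Fix $h$ of degree $n$ and $p\in G^k$. Let $K\subset H$ be two grids of the collapse, and set
\[
\alpha=m_{X^K},\qquad \beta=m_{X^H}-m_{X^K},\qquad \eps=|\mu_X|(H\setminus K).
\]
We expand $(\alpha+\beta)^{\otimes n}$ in the definition of $\bS_h(X^H;p)$. The term without $\beta$ is $\bS_h(X^K;p)$.

A term with exactly one factor $\beta$ has the form $\int_E f\dd\beta$, where $f$ is obtained by integrating $h$ against $\alpha$ in the other $n-1$ variables. These variables and the pins lie in $K$. For $u\in K_a$, the inequality $r_a\le u$ is equivalent to $\pi_a^K(r_a)\le u$. The inequality $u\le r_a$ only occurs when $u$ comes from an integration variable. It is equivalent to $u\le\pi_a^K(r_a)$ except when $u=\pi_a^K(r_a)$, which is a null event. Hence $f(\br,i)=f(\pi^K(\br),i)$. On the other hand $\pi^K\circ\pi^H=\pi^K$, so Lemma \ref{lem:seam} gives
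\[
\pi^K_*(1_H\,\mu_X)=\pi^K_*\pi^H_*\mu_X=\pi^K_*\mu_X=1_K\,\mu_X=\pi^K_*(1_K\,\mu_X).
\]
It follows that $\int f\dd\beta=0$.

All other terms contain at least two factors $\beta$. We obtain
\[
|\bS_h(X^H;p)-\bS_h(X^K;p)|\le C\eps^2,
\]
where $C$ depends only on $h$ and $\|X\|$. By continuity, the collapse can be divided into $N$ steps with $\eps\le\|X\|/N$. Thus $|\bS_h(X;p)-\bS_h(X^G;p)|\le C\|X\|^2/N$ for every $N$.
\end{proof}

The converse will be proved in Proposition \ref{prop:neutral-collapse}, with the help of the following stability properties.

\begin{lem}\label{lem:neutral}
Let $X\in\cV$.
\begin{enumerate}
\item Let $G$ be neutral for $X$. If $K\subset G$ is neutral for $X$, then $K$ is neutral for $X^G$. If $H$ is neutral for $X^G$, then $G\cap H$ is neutral for $X$.
\item Let $\cK$ be a nonempty chain (for inclusion) of neutral grids. Then its intersection and the closure of its union are neutral grids. Their $|\mu_X|$-masses are respectively the infimum and the supremum of the masses of the members of $\cK$.
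\end{enumerate}
\end{lem}

\begin{proof}
Item (i) follows from the definition and from $(X^G)^H=X^{G\cap H}$.

For (ii), both sets are clearly grids. Since $Q$ is second countable, $\cK$ contains a decreasing sequence with the same intersection, and an increasing sequence whose union is dense in the union of $\cK$. Let $(K^j)$ be either sequence, and $D$ its intersection or union accordingly. Then $\|X^{K^j}-X^D\|\to0$. Hence $\bS_h(X;p)=\bS_h(X^D;p)$ for pins in $D$, and by continuity for pins in the closure $H$ of $D$. It remains to show that $X^H=X^D$, which is obvious for the intersection. In general we know that $X=X^D$ on $H$, and $X^D$ does not vary across the gaps of $H_1$ and $H_2$. So $H$ is seamless, and Lemma \ref{lem:seam} gives $X^H=X=X^D$ on $H$. The measures of $X^H$ and $X^D$ are both carried by $H$, so they coincide.
\end{proof}

\section{The signature determines the reduced field}\label{sec:unique}

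Given two fields with the same signature, we pair up as many of their points as possible. We then show that the unpaired points contribute to no integral, and that they can be removed continuously.

\subsection{Matchings}

\begin{defn}
A \emph{matching} of $X\in\cV$ with $Y\in\cV$ is a set $R\subset Q\times Q$ such that
\begin{enumerate}[label=\textbf{(M\arabic*)}]
\item $(p_a-p'_a)(q_a-q'_a)\ge0$ for $a=1,2$ and all $(\bp,\bq),(\bp',\bq')\in R$;
\item $\bS_h(X;\bp^1,\ldots,\bp^k)=\bS_h(Y;\bq^1,\ldots,\bq^k)$ for all $k\ge0$, all pairs $(\bp^l,\bq^l)\in R$ and all pattern functions $h$ with $k$ pins.
\end{enumerate}
\end{defn}

The empty set is a matching if and only if $\bS(X)=\bS(Y)$. The closure of a matching is a matching. Each condition involves finitely many pairs, so by Zorn's lemma every matching is contained in a maximal one.

\begin{nota}\label{not:type}
Let $(\bp^l,\bq^l)_{l\ge1}$ be a dense sequence in a nonempty matching $R$, and let $n\ge1$. Consider the functions
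\begin{equation}\label{eq:type}
E^n\ni z\longmapsto g(\bp^1,\ldots,\bp^k;z)\ \bS_h(X;\bp^1,\ldots,\bp^k,\br^1,\ldots,\br^n),
\end{equation}
where $k\ge0$ and $g,h$ are pattern functions with values in $\{0,1\}$. There are countably many triples $(k,g,h)$, so these functions are the coordinates of a Borel map $T_X:E^n\to\RR^\NN$. We define $T_Y$ in the same way, using $Y$ and the pins $\bq^l$.
\end{nota}

The first part of the next lemma is a Stone--Weierstrass argument of a kind familiar for paths \cite{BGLY,STT}.

\begin{lem}\label{lem:type}
In the setting of Notation \ref{not:type}, the following holds.
\begin{enumerate}
\item $(T_X)_*m_X^{\otimes n}=(T_Y)_*m_Y^{\otimes n}$.
\item If $T_X(z)=T_Y(\tilde z)$, then $R\cup\{(\br^j,\tilde\br^j)\}$ is a matching for each $j\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Both measures in (i) are carried by one compact product of intervals. By Lemma \ref{lem:pinned}(ii), a monomial in the functions \eqref{eq:type} is again of the form \eqref{eq:type}. By Lemma \ref{lem:pinned}(iii), its integral is $\bS_f(X;\bp^1,\ldots,\bp^k)$ for some $f$ which does not depend on the field or on the pins. By (M2) the two measures have the same moments, and the Stone--Weierstrass theorem gives (i).

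For (ii), the coordinates with $h=1$ show that $r_a^j\le p_a^l$ if and only if $\tilde r_a^j\le q_a^l$. This gives (M1) for the dense sequence together with the new pair. The coordinates with $g=1$ give (M2) for the same set. We conclude by taking its closure.
\end{proof}

\begin{lem}\label{lem:lusin}
Let $\alpha,\beta$ be finite signed measures on $E^n$, carried by Borel sets $U,V$, and let $T,T':E^n\to\RR^\NN$ be Borel maps. If $T(U)\cap T'(V)=\emptyset$, then $T_*\alpha$ and $T'_*\beta$ are mutually singular.
\end{lem}

\begin{proof}
By Lusin's theorem, $|\alpha|$ is carried by countably many compact subsets of $U$, on each of which $T$ is continuous. So $T_*\alpha$ is carried by a $\sigma$-compact subset of $T(U)$. The same applies to $T'_*\beta$.
\end{proof}

We come to the central step of the proof.

\begin{prop}\label{prop:maximal}
Let $R$ be a maximal matching of $X$ with $Y$, and let $G,H\subset Q$ be its two projections. Then $G$ is a neutral grid for $X$ and $H$ is a neutral grid for $Y$. Moreover, there are stretchings $\phi,\psi$ such that
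\[
X^G\circ\phi=Y^H\circ\psi\qquad\text{and}\qquad R\subset\{(\phi(\bt),\psi(\bt))\mid\bt\in Q\}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the projections are grids.} By maximality $R$ is closed. It contains $(\boo,\boo)$ and $(\bone,\bone)$, because the inequality $r_a\le0$ fails almost everywhere and $r_a\le1$ always holds. If it contains $(\bp,\bq)$ and $(\bp',\bq')$, then it contains $((p_1,p_2'),(q_1,q_2'))$, because a comparison with a coordinate of $(p_1,p_2')$ is a comparison with a coordinate of $\bp$ or $\bp'$. Therefore
\[
R=\{(\bp,\bq)\mid (p_1,q_1)\in R_1,\ (p_2,q_2)\in R_2\},
\]
where each $R_a\subset[0,1]^2$ is compact, contains $(0,0)$ and $(1,1)$, and is totally ordered for the product order by (M1). So $G$ and $H$ are grids, and $G_a,H_a$ are the projections of $R_a$.

\emph{Step 2: the grids are neutral.} Fix $n\ge1$. Choose the dense sequence of Notation \ref{not:type} so that every endpoint of a gap of $G_a$ occurs among the numbers $p_a^l$, for $a=1,2$. Call $\kappa$ the common measure in Lemma \ref{lem:type}(i), and set
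\[
U=\{z\in E^n\mid \br^j\notin G\text{ for some }j\}.
\]
Up to a null set, $U$ is the set where $u<r_a^j\le v$ for some $j$, some $a$ and some gap $(u,v)$ of $G_a$. These inequalities are recorded by $T_X$, so the latter set equals $T_X^{-1}(D)$ for a Borel set $D$. Consequently
\[
(T_X)_*(1_U\,m_X^{\otimes n})=1_D\,\kappa .
\]
Now $T_X(U)$ is disjoint from $T_Y(E^n)$, since otherwise Lemma \ref{lem:type}(ii) would enlarge $R$. By Lemma \ref{lem:lusin}, the measure $1_D\kappa$ is singular with respect to $\kappa=(T_Y)_*m_Y^{\otimes n}$. Hence $1_D\kappa=0$. Integrating the coordinates \eqref{eq:type} with $h=1$, we get
\[
\bS_g(X;\bp^1,\ldots,\bp^k)-\bS_g(X^G;\bp^1,\ldots,\bp^k)
=\int_U g(\bp^1,\ldots,\bp^k;z)\,m_X^{\otimes n}(\dd z)=0 .
\]
By linearity this holds for every $g$ of degree $n$, and by density and continuity for all pins in $G$. So $G$ is neutral for $X$. The argument for $H$ is symmetric.

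\emph{Step 3: the stretchings.} The map $(p,q)\mapsto(p+q)/2$ is a homeomorphism from $R_a$ onto a closed set $C_a$ containing $0$ and $1$. Extend its inverse linearly across the gaps of $C_a$. This yields a pair $(\phi_a,\psi_a)$ of continuous nondecreasing surjections, and hence stretchings $\phi,\psi$ which parametrize $R$ over $C_1\times C_2$. On that set, Lemma \ref{lem:seam} and (M2) give
\[
X^G\circ\phi=X\circ\phi=Y\circ\psi=Y^H\circ\psi .
\]
If $(c,c')$ is a gap of $C_a$, then the open interval $(\phi_a(c),\phi_a(c'))$ does not meet $G_a$, and $(\psi_a(c),\psi_a(c'))$ does not meet $H_a$. So $X^G\circ\phi$ and $Y^H\circ\psi$ are constant in $t_a\in[c,c']$. They therefore agree on all of $Q$.
\end{proof}

\subsection{From neutral grids to collapses}

We now apply Proposition \ref{prop:maximal} to matchings of a field with itself.

\begin{lem}\label{lem:rigid}
Let $R$ be a maximal matching of $X\ne0$ with itself, with first projection $G$. If $X^G=X$, then $F^X(\bp)=F^X(\bq)$ for all $(\bp,\bq)\in R$.
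\end{lem}

\begin{proof}
With the notation of Proposition \ref{prop:maximal} we have $X\circ\phi=X^H\circ\psi$. Thus $\|X^H\|=\|X\|$, which forces $X^H=X$. Lemma \ref{lem:stretch}(i) then yields $F^X\circ\phi=F^X\circ\psi$.
\end{proof}

The next lemma has a role comparable to that of the sub-interval lemma in \cite{STT}.

\begin{lem}\label{lem:between}
Let $G$ be neutral for $X$, with $X^G\ne X$. Then there is a neutral grid $H\supset G$ which contains a point of $(\supp|\mu_X|)\setminus G$ and satisfies $X^H\neq X$.
\end{lem}

\begin{proof}
The diagonal $R=\{(\bp,\bp)\mid\bp\in G\}$ is a matching of $X$ with $X^G$, and also of $X$ with itself. Use Notation \ref{not:type} with $n=1$. Since $G$ is neutral, $T_X$ and $T_{X^G}$ agree on $G\times\cA$. Hence Lemma \ref{lem:type}(i) gives $(T_X)_*\beta=0$ for the nonzero measure $\beta=m_X-m_{X^G}$. Its positive and negative parts thus satisfy
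\begin{equation}\label{eq:cancel}
(T_X)_*\beta^+=(T_X)_*\beta^-\neq0 .
\end{equation}

Let $N$ be the set of points of $Q$ which lie outside $\supp|\mu_X|$, or share their image under $F^X$ with another point. The second condition describes countably many strips of mass zero, so $N$ is a null Borel set. By the Hahn decomposition, $\beta^+$ and $\beta^-$ are carried by disjoint Borel subsets of $(Q\setminus(G\cup N))\times\cA$. By \eqref{eq:cancel} and Lemma \ref{lem:lusin}, this set contains two distinct points with the same image under $T_X$. They have the same letter, so their positions $\br,\tilde\br$ differ. In particular $F^X(\br)\ne F^X(\tilde\br)$.

By Lemma \ref{lem:type}(ii), $R\cup\{(\br,\tilde\br)\}$ is a matching of $X$ with itself. Let $H$ be the first projection of a maximal extension. It contains $G$ and $\br$, it is neutral by Proposition \ref{prop:maximal}, and $X^H\neq X$ by Lemma \ref{lem:rigid}.
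\end{proof}

\begin{prop}\label{prop:neutral-collapse}
If $G$ is neutral for $X$, then $X$ collapses onto $G$.
\end{prop}

\begin{proof}
If $X^G=X$, take $G^\lambda=Q$ for $\lambda<1$. Otherwise, let $\cK$ be a maximal chain in the set of neutral grids containing $G$. Both $G$ and $Q$ belong to $\cK$. We claim that every $c$ with $\|X^G\|<c<\|X\|$ is the $|\mu_X|$-mass of a member of $\cK$.

Suppose that $c$ is not attained. Let $G^-$ be the closure of the union of the members of mass less than $c$, and $G^+$ the intersection of the others. By Lemma \ref{lem:neutral}(ii) these are neutral grids, of mass at most $c$ and at least $c$ respectively. They are comparable with every member of $\cK$, so they belong to $\cK$, and their masses differ from $c$. By Lemma \ref{lem:neutral}(i), we may apply Lemma \ref{lem:between} to the field $X^{G^+}$ and the grid $G^-$. If $H$ is the resulting grid, then $G^+\cap H$ is neutral for $X$ and
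\[
G^-\subsetneq G^+\cap H\subsetneq G^+ .
\]
Every member of $\cK$ is contained in $G^-$ or contains $G^+$, so this contradicts the maximality of $\cK$. The claim follows.

For $0<\lambda<1$ we now choose $G^\lambda\in\cK$ of mass $(1-\lambda)\|X\|+\lambda\|X^G\|$. Neutral grids are seamless, so this family is a collapse.
\end{proof}

\subsection{The uniqueness theorem}

We can now state our main result.

\begin{thm}\label{thm:main}
Let $X,Y\in\cV$.
\begin{enumerate}
\item We have $\bS(X)=\bS(Y)$ if and only if $X$ and $Y$ collapse onto grids $G$ and $H$ such that $X^G\approx Y^H$. In particular, $\bS(X)$ is trivial if and only if $X$ collapses onto a grid on which it vanishes.
\item The field $X$ collapses onto a grid $G$ such that $X^G$ is reduced. The normal form $X^\flat$ of $X^G$ does not depend on the choice of such a grid, and
\[
\bS(X)=\bS(Y)\iff X^\flat=Y^\flat .
\]
\item If $\bS(Y)=\bS(X)$, then $\|Y\|\ge\|X^\flat\|$. Equality holds if and only if $Y$ is reduced, and if and only if $Y\approx X^\flat$.
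\end{enumerate}
\end{thm}

\begin{proof}
If $\bS(X)=\bS(Y)$, extend the empty matching to a maximal one. Propositions \ref{prop:maximal} and \ref{prop:neutral-collapse} provide the two collapses. The converse follows from Proposition \ref{prop:collapse-neutral} and Lemma \ref{lem:stretch}. For a seamless grid, $X^G=0$ is equivalent to $X=0$ on $G$. This proves (i), which implies that two reduced fields with the same signature have the same normal form.

By Lemma \ref{lem:neutral}(ii) and Zorn's lemma, $X$ has a minimal neutral grid $G$, and it collapses onto $G$. If $X^G$ collapses onto $H$, then $G\cap H$ is neutral for $X$. Hence $G\subset H$ and $(X^G)^H=X^G$. So $X^G$ is reduced, and (ii) follows from the previous paragraph.

Let $\bS(Y)=\bS(X)$. By (ii) there is a grid $H$ with $Y^H\approx X^\flat$, so $\|Y\|\ge\|Y^H\|=\|X^\flat\|$. Suppose that equality holds, and that $Y$ collapses onto $K$. The inequality applied to $Y^K$ gives $\|Y^K\|\ge\|Y\|$, so $Y^K=Y$. Thus $Y$ is reduced. If $Y$ is reduced, then $Y\approx X^\flat$ by (ii), and this in turn implies equality.
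\end{proof}

\begin{rem}
For the fields of Example \ref{ex:path}, every $X^G$ again comes from a path. Theorem \ref{thm:main} therefore contains the existence and uniqueness of the shortest path with a given signature \cite{HL}, for the $\ell^1$ norm on $\RR^d$. If $d=1$ and $\mu_X\ge0$, then $\|X\|$ is a signature coefficient, so $X$ is reduced. This recovers the uniqueness statement of \cite{HKMRS}.
\end{rem}

\subsection{Lifted, regular and digital images}\label{ssec:consequences}

We first return to the setting of \cite{DEHT}.

\begin{cor}\label{cor:lift}
Let $\theta$ be a scalar field in $\cV$ such that $t\mapsto\theta_{t,1}$ and $t\mapsto\theta_{1,t}$ are injective, for example $\theta_\bt=t_1t_2$. Then $X\mapsto\bS((\theta,X))$ is injective on $\cV$.
\end{cor}

\begin{proof}
The only seamless grid for $(\theta,X)$ is $Q$, so this field is reduced. If $(\theta,Y)$ has the same signature, then $(\theta,X)=Z\circ\phi$ and $(\theta,Y)=Z\circ\psi$ for a field $Z$ and stretchings $\phi,\psi$. We get $Z^1_{\phi_1(t),1}=\theta_{t,1}=Z^1_{\psi_1(t),1}$. As $\phi_1$ is onto, $u\mapsto Z^1_{u,1}$ is injective, so $\phi_1=\psi_1$. Similarly $\phi_2=\psi_2$, and hence $X=Y$.
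\end{proof}

The theorem of \cite{DEHT} is the case $\theta_\bt=t_1^2t_2$, applied to the fields $(t_1t_2^2,X)$. To dispense with the added channel, we examine how a collapse can begin.

\begin{lem}\label{lem:start}
Suppose that $\mu_X$ has a bounded density $f$, that every strip has positive $|\mu_X|$-mass, and that $X$ is not reduced. Then, possibly after exchanging the axes, there are $s\in[0,1]$ and numbers $u_j<v_j$, both converging to $s$, such that
\begin{equation}\label{eq:start}
\frac{1}{v_j-u_j}\int_{[u_j,v_j]\times[0,t]}f(\br)\dd\br\longrightarrow0\qquad\text{for all }t\in[0,1].
\end{equation}
\end{lem}

\begin{proof}
A collapse which loses mass provides seamless grids $G^j$ with $0<|\mu_X|(Q\setminus G^j)\to0$. Since $F^X$ is a homeomorphism, the length $\delta_j$ of their longest gap tends to $0$. Passing to a subsequence and exchanging the axes if needed, we find gaps $(u_j,v_j)$ of $G^j_1$ whose endpoints converge. As a function of $t$, the left side of \eqref{eq:start} is $\|f\|_\infty$-Lipschitz and vanishes on $G^j_2$. It is therefore bounded by $\|f\|_\infty\delta_j$.
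\end{proof}

Call $X\in\cC^2(Q;\RR^d)$ \emph{regular} if $\partial_{12}X$ does not vanish identically on any line, the edges of $Q$ included. The following is the analogue of Chen's theorem.

\begin{cor}\label{cor:regular}
Regular fields are reduced. Two regular fields $X,Y$ have the same signature if and only if there is a stretching $\phi$, whose components are $\cC^1$ diffeomorphisms, such that $\square_{\boo\bt}Y=\square_{\boo\,\phi(\bt)}X$ for all $\bt\in Q$.
\end{cor}

\begin{proof}
For continuous $f$, relation \eqref{eq:start} says that $f(s,\cdot)=0$. So regular fields are reduced. The components of $F^X$ and $F^Y$ have continuous positive derivatives, and Theorem \ref{thm:main} gives the claim with $\phi=(F^X)^{-1}\circ F^Y$.
\end{proof}

\begin{rem}
By compactness, regular fields form an open subset of $\cC^2(Q;\RR^d)$. They are dense, since a polynomial field becomes regular when $\eps\,t_1t_2(t_1^N+t_2^N)$ is added to one component, with $N$ large. Not even one exceptional line can be allowed. Indeed, the mixed derivative of $t_1(1-t_1)t_2$ vanishes only for $t_1=1/2$, and all multiples of this field collapse to zero through the grids $\{|2t_1-1|\ge\lambda\}$.
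\end{rem}

Finally, let $M$ be a matrix with entries in $\RR^d$. Divide $Q$ into equal cells, one for each entry, and let $X[M]$ be the piecewise bilinear field whose measure spreads each entry uniformly over its cell. The empty matrix gives the zero field. Consider the following moves: delete a zero row or column; or replace two adjacent rows, or two adjacent columns, by their sum when they are linearly dependent. A matrix is \emph{terminal} if no move applies. Every move shrinks the matrix, so a terminal matrix is reached in finitely many steps.

\begin{cor}\label{cor:digital}
The terminal matrix reached from $M$ does not depend on the moves chosen. The fields $X[M]$ and $X[M']$ have the same signature if and only if $M$ and $M'$ lead to the same terminal matrix.
\end{cor}

\begin{proof}
We first check that moves preserve the signature. A deletion does not change the normal form. Over two adjacent dependent columns, the measure is a product $\alpha\otimes\beta$, where $\alpha$ is a scalar measure on an interval $J$. In $\Delta_\nu$, the points with $r_1^j\in J$ have consecutive indices. If there are $l$ of them, integrating out their first coordinates gives the factor $\alpha(J)^l/l!$. We may thus replace $\alpha$ by the uniform measure of mass $\alpha(J)$. The new field has the same normal form as the field of the merged matrix. Rows are treated alike.

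Now let $M$ be terminal and nonempty. If $X[M]$ were not reduced, a subsequential limit in \eqref{eq:start} would show that a convex combination of at most two adjacent columns, or rows, is zero. This is excluded, so $X[M]$ is reduced. Its normal form has a constant density on each cell of a product partition, and the measures of these cells are the entries of $M$. The density jumps somewhere along each interior line of the partition, because adjacent rows and columns are independent. So the normal form determines the partition, and hence $M$. Theorem \ref{thm:main} now gives both claims.
\end{proof}

\section{Recovering the reduced field}\label{sec:recover}

In this section we express $\|X^\flat\|$ and $X^\flat$ in terms of $\bS(X)$.

\subsection{The variation}

We follow the scheme by which Medwed \cite{Me} proved the length conjecture for paths. Powers of a discrete variation are integrated against signature coefficients, and the resulting moments locate the support of a signed measure. The new ingredient needed for images is the following density property, which rests on Section \ref{sec:unique}.

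\begin{lem}\label{lem:dense}
Let $X=X^\flat\ne0$ and $k\ge1$. Then the pinned coefficients $\bS_h(X;\cdot)$ with $k$ pins span a dense subspace of $\cC(Q^k;\RR)$.
\end{lem}

\begin{proof}
Suppose that all coefficients with one pin take the same value at $\bp$ and $\bq$. Then $\{(\bp,\bq)\}$ is a matching of $X$ with itself. By Propositions \ref{prop:maximal} and \ref{prop:neutral-collapse}, $X$ collapses onto the first projection $G$ of a maximal extension. As $X$ is reduced, $X^G=X$. Since $F^X=\id$, Lemma \ref{lem:rigid} gives $\bp=\bq$. The span is thus a unital algebra which separates the points of $Q^k$, and the Stone--Weierstrass theorem applies.
\end{proof}

We also need a classical fact, which is used in \cite{Me} as well.

\begin{lem}\label{lem:support}
Let $\sigma$ be a finite signed measure on $\RR$ with compact support, whose moments satisfy $|\int x^j\dd\sigma|\le CL^j$ for all $j\ge0$. Then $\sigma$ is carried by $[-L,L]$.
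\end{lem}

\begin{proof}
The function $\Gamma(\zeta)=\int(\zeta-x)^{-1}\sigma(\dd x)$ is holomorphic off the real axis, and equals $\sum_j\zeta^{-j-1}\int x^j\dd\sigma$ for large $|\zeta|$. This series converges for $|\zeta|>L$, so it agrees with $\Gamma$ at all non-real points of that region. Hence $\Gamma(x-\mathrm{i}\eps)-\Gamma(x+\mathrm{i}\eps)\to0$ as $\eps\downarrow0$, locally uniformly in $|x|>L$. The difference is $2\pi\mathrm{i}$ times the Poisson integral of $\sigma$, which converges weakly to $\sigma$.
\end{proof}

\begin{thm}\label{thm:variation}
For every $X\in\cV$ we have
\[
\lim_{n\to\infty}\Lambda_n(X)^{1/n}=\sup_{n\ge1}\Lambda_n(X)^{1/n}=\|X^\flat\| .
\]
In particular, a non-trivial signature has only finitely many vanishing levels.
\end{thm}

\begin{proof}
We may assume $X=X^\flat\ne0$. Write $\Lambda_n=\Lambda_n(X)$ and $L=\sup_n\Lambda_n^{1/n}$. By Lemma \ref{lem:pinned}(iv) we have $L\le\|X\|$.

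\emph{Step 1: a family of measures.} Let $k\ge1$ and $w\in\cA^k$. Let $g,h$ be pattern functions with $k$ pins, where $g$ has any degree $l$, while $h$ has degree $1$ and $\|h\|_\infty\le1$. Put $f=\bS_h(X;\cdot)$ and
\begin{equation}\label{eq:sigma}
\sigma=f_*\big(\bS_g(X;\cdot)\,\mu_X^w\big).
\end{equation}
By Lemma \ref{lem:pinned}(ii) and (iii), the $j$th moment of $\sigma$ is the coefficient of a pattern function without pins, of degree $k+l+j$ and bounded by $\|g\|_\infty$. Hence
\begin{equation}\label{eq:moments}
\Big|\int x^j\dd\sigma\Big|\le\|g\|_\infty\,\Lambda_{k+l+j}.
\end{equation}

\emph{Step 2: if all measures \eqref{eq:sigma} are carried by $[-c,c]$, then $\|X\|\le c$.} Under this assumption, $\int_{\{|f|>c\}}\bS_g(X;\cdot)\dd\mu_X^w=0$ for all $g$ and $w$. By Lemma \ref{lem:dense}, the open set $\{|f|>c\}$ is null for every $|\mu_X^w|$, and so for their sum $|\mu_X|^{\otimes k}$. Therefore $|\bS_h(X;p)|\le c$ for every $h$ as in Step 1, whenever the pins lie in $\supp|\mu_X|$.

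This support projects onto both axes, because $F^X=\id$. Any product partition of $Q$ is thus refined by the partition along the lines through finitely many points $\bp^1,\ldots,\bp^k$ of the support. The inequalities $r_a\le p_a^l$ tell which cell of this finer partition contains $\br$. We can therefore choose $h$ so that, for these pins, $h(p;(\br,i))$ is the sign of the $\mu_X^i$-measure of that cell. Then $\bS_h(X;p)$ is the sum in \eqref{eq:vitali} for the finer partition. We conclude that $\|X\|\le c$.

By \eqref{eq:moments} and Lemma \ref{lem:support} we can take $c=L$. So $L=\|X\|$.

\emph{Step 3: existence of the limit.} As for paths \cite{CLN,BG}, we combine supermultiplicativity with a non-vanishing property. Lemma \ref{lem:pinned}(ii) and (iv) give $\Lambda_{n+n'}\ge\Lambda_n\Lambda_{n'}$. So the nonempty set $P=\{n\ge1\mid\Lambda_n>0\}$ is closed under addition. Let $q$ be its greatest common divisor.

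If $q$ is even, then $\bS(-X)=\bS(X)$. The field $-X$ is in normal form and has variation $\|X\|$, so Theorem \ref{thm:main} gives $-X=X$. This is absurd. Suppose that $q\ge3$ is odd. Given $\sigma$, choose $j\ge1$ such that $q$ does not divide $k+l+j$. By \eqref{eq:moments}, the measure $x^j\sigma(\dd x)$ annihilates all polynomials in $x^q$. Since $x\mapsto x^q$ is injective, these polynomials are dense in $\cC(\supp\sigma)$. Hence $\sigma$ is carried by $\{0\}$, and Step 2 with $c=0$ gives $X=0$, which is again absurd.

Thus $q=1$, and $P$ contains all integers from some $n_0$ on. Fix $k\in P$ and write a large $n$ as $jk+r$ with $n_0\le r<n_0+k$. Then $\Lambda_n\ge\Lambda_k^j\Lambda_r$, so $\liminf_n\Lambda_n^{1/n}\ge\Lambda_k^{1/k}$. Taking the supremum over $k$ ends the proof.
\end{proof}

\subsection{An inversion formula}

Theorem \ref{thm:variation} says that, for a reduced field, cancellations cost only a factor $e^{o(n)}$ at level $n$. Events of exponentially small probability can then be neglected, as they are in the inversion of monotone paths \cite{CDNX}.

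Fix $\bt\in(0,1]^2$ and $i\in\cA$. For $(\br^1,\ldots,\br^n)\in Q^n$, let $\xi\in Q$ be the point whose coordinate $\xi_a$ is the $\lceil nt_a\rceil$th smallest of $r_a^1,\ldots,r_a^n$. For $(w,\nu)\in\hW_n$, let $\sigma_{w,\nu}$ be the image of $1_{\Delta_\nu}\,\mu_X^w$ under the map $(\br^1,\ldots,\br^n)\mapsto X^i_\xi$.

The $j$th moment of $\sigma_{w,\nu}$ is $\bS_h(X)$, where $h$ is the indicator of the following event in $E^{n+j}$: the first $n$ points lie in $\Delta_\nu$ and carry the word $w$, and the others lie in $[\boo,\xi]$ and carry the letter $i$. This moment is a linear combination of signature coefficients, with weights independent of $X$. Since $\sigma_{w,\nu}$ has compact support, it is determined by $\bS(X)$. So is the positive measure
\[
\rho_n=\sum_{(w,\nu)\in\hW_n}|\sigma_{w,\nu}| .
\]

\begin{thm}\label{thm:inversion}
Let $X\in\cV$ have a non-trivial signature. Then $\rho_n\neq0$ for large $n$, and
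\[
(X^\flat)^i_\bt=\lim_{n\to\infty}\frac{1}{\rho_n(\RR)}\int_\RR x\,\rho_n(\dd x).
\]
\end{thm}

\begin{proof}
Both sides depend only on the signature, so we may assume $X=X^\flat$. Let $\br^1,\ldots,\br^n$ be independent with law $|\mu_X|/\|X\|$. Since $\xi$ is a symmetric function of these points, we have for every Borel set $B\subset\RR$
\[
\rho_n(B)\le\frac{\|X\|^n}{n!}\,\PP(X^i_\xi\in B),
\qquad\text{while}\qquad
\rho_n(\RR)\ge\frac{\Lambda_n(X)}{n!}.
\]
On each axis the coordinates $r_a^j$ are independent and uniform. Given $\eps>0$, Hoeffding's inequality and the continuity of $X$ yield $c>0$ such that $\PP(|X^i_\xi-X^i_\bt|>\eps)\le e^{-cn}$ for large $n$. By Theorem \ref{thm:variation} we have $\|X\|^n/\Lambda_n(X)=e^{o(n)}$. Hence the probability measures $\rho_n/\rho_n(\RR)$ converge to the Dirac mass at $X^i_\bt$. They are carried by the bounded set $X^i(Q)$, so their means converge as well.
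\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have described the fibres of the full 2D signature for continuous fields of bounded variation, which is the generality of the Hambly--Lyons theorem for paths. The signature forgets stretchings and collapses and nothing else (Theorem \ref{thm:main}). Unlike tree reduction, a collapse may have to advance in two directions at once (Example \ref{ex:cross}).

Two questions are not addressed here. First, our proofs use in an essential way that $\partial_{12}X$ is a measure, and we do not know what takes the place of a collapse for rougher fields. Second, Theorems \ref{thm:variation} and \ref{thm:inversion} come without a rate. For applications it would be useful to know, at least for regular fields, how many levels of the signature are needed to recover an image to a given accuracy.

\begin{thebibliography}{99}

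\bibitem{ARS} C.~Am\'endola, G.~Riffo and L.~Schmitz. Universal varieties for signatures of membranes. arXiv:2610.16724, 2026.

\bibitem{BL} F.~Bischoff and D.~Lee. Thin homotopy and the signature of piecewise linear surfaces. arXiv:2506.16657, 2025.

\bibitem{BG} H.~Boedihardjo and X.~Geng. A non-vanishing property for the signature of a path. \emph{C. R. Math. Acad. Sci. Paris}, 357, 2019.

\bibitem{BGLY} H.~Boedihardjo, X.~Geng, T.~Lyons and D.~Yang. The signature of a rough path: uniqueness. \emph{Adv. Math.}, 293:720--737, 2016.

\bibitem{CG} J.-Y.~Cai and A.~Govorov. On a theorem of Lov\'asz that $\hom(\cdot,H)$ determines the isomorphism type of $H$. arXiv:1909.03693, 2019.

\bibitem{CDNX} J.~Chang, N.~Duffield, H.~Ni and W.~Xu. Signature inversion for monotone paths. \emph{Electron. Commun. Probab.}, 22, 2017.

\bibitem{CLN} J.~Chang, T.~Lyons and H.~Ni. Super-multiplicativity and a lower bound for the decay of the signature of a path of finite length. \emph{C. R. Math. Acad. Sci. Paris}, 356, 2018.

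\bibitem{Ch} K.-T.~Chen. Integration of paths---a faithful representation of paths by noncommutative formal power series. \emph{Trans. Amer. Math. Soc.}, 89:395--407, 1958.

\bibitem{DEHT} J.~Diehl, K.~Ebrahimi-Fard, F.~N.~Harang and S.~Tindel. On the signature of an image. \emph{Stochastic Process. Appl.}, 187:104661, 2025. arXiv:2403.00130.

\bibitem{DS} J.~Diehl and L.~Schmitz. Two-parameter sums signatures and corresponding quasisymmetric functions. arXiv:2210.14247, 2022.

\bibitem{FLS} M.~Freedman, L.~Lov\'asz and A.~Schrijver. Reflection positivity, rank connectivity, and homomorphism of graphs. \emph{J. Amer. Math. Soc.}, 20:37--51, 2007.

\bibitem{GLNO} C.~Giusti, D.~Lee, V.~Nanda and H.~Oberhauser. A topological approach to mapping space signatures. \emph{Adv. in Appl. Math.}, 163:102787, 2025.

\bibitem{HL} B.~Hambly and T.~Lyons. Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math.}, 171:109--167, 2010.

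\bibitem{HKMRS} C.~Hoppen, Y.~Kohayakawa, C.~G.~Moreira, B.~R\'ath and R.~M.~Sampaio. Limits of permutation sequences. \emph{J. Combin. Theory Ser. B}, 103:93--113, 2013.

\bibitem{LS} F.~Lotter and L.~Schmitz. Signature matrices of membranes. arXiv:2409.11996, 2024.

\bibitem{Me} F.~Medwed. Recovering the length of a path from its signature. arXiv:2611.08030, 2026.

\bibitem{STT} W.~Schachermayer, J.~Teichmann and V.~Tissot-Daguette. An elementary proof of the Hambly--Lyons uniqueness theorem. arXiv:2609.12283, 2026.

\end{thebibliography}

\end{document}
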